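\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\title{A direct proof of Krickeberg mixing for $\Z$-extensions of
Gibbs Markov semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Terhesiu's theorem on Krickeberg mixing for
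$\Z$-extensions of Gibbs Markov semiflows with heavy tails. It consists of one
integration by parts and two applications of dominated convergence, and needs no
tail assumption on the roof function beyond integrability. The `smooth tail'
estimate, on which the original proof rests, is not used. We recover it
separately at the end.
\end{abstract}

\section{Introduction and main results}
\label{sec-intro}

Spatially periodic flows such as the tubular Lorentz flow are modelled by
$\Z$-extensions of suspensions. Their invariant measure is infinite, and mixing in
the sense of Krickeberg~\cite{Kri} means that suitably rescaled correlations
converge. Terhesiu~\cite{Ter} proved this property over a Gibbs Markov base,
allowing roof and displacement functions outside $L^2$. Our aim is to give a
simpler proof.

Let $(Y,F,\alpha,\mu)$ be an ergodic, probability preserving Gibbs Markov map with
symbolic metric $d_\vartheta$, $\vartheta\in(0,1)$ (see
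Appendix~\ref{app-GM}). Write $\Lip_a v$ for the Lipschitz constant of $v$ on a set
$a$, and let $\B$ be the Banach space with norm
$\|v\|=|v|_\infty+\sup_{a\in\alpha}\Lip_a v$. Take an integrable roof function
$r:Y\to\R_+$ and an integrable displacement function $\phi:Y\to\Z$ of mean zero.
Their Birkhoff sums are denoted $r_n,\phi_n$, and $r^*=\int r\,d\mu$. The
$\Z$-extension is the suspension, with roof $r$, of the map
$(y,q)\mapsto(Fy,q+\phi(y))$ on $Y\times\Z$.

Since $\int\phi\,d\mu=0$, the time $\N=\inf\{n\ge1:\phi_n=0\}$ is finite
a.e.~\cite{Atk}, and the return map $\tilde F=F^{\N}$ preserves $\mu$. Put
$\tau=r_{\N}$, and let $\tilde\alpha$ be the partition of $Y$ into the
$n$-cylinders on which $\N=n$, $n\ge1$. As in~\cite{Ter}, we represent the
$\Z$-extension as the suspension $\Psi_t(y,u)=(y,u+t)$ on
\[
Y^\tau=\{(y,u):0\le u\le\tau(y)\}/\!\sim,\qquad (y,\tau(y))\sim(\tilde Fy,0),
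\]
with invariant measure $\mu^\tau=\mu\times\Leb$. Our hypotheses are the following.

\begin{itemize}
\item[(H0)]
\begin{itemize}
\item[(i)] $\inf r\ge1$, $\sup_{a\in\alpha}\Lip_a r<\infty$, and $\phi$ is constant
on each $a\in\alpha$.
\item[(ii)] For $(b,\theta)\in\R\times[-\pi,\pi)$ different from $(0,0)$, the
equation $e^{i(br+\theta\phi)}v\circ F=v$ has only the solution $v=0$.
\end{itemize}
\item[(H1$'$)] The law of $\phi$ is in the domain of attraction of a stable law of
index $p\in(1,2]$.
\end{itemize}

Hypothesis (H0) is that of~\cite{Ter}. In place of (H1$'$), that paper assumes
\begin{itemize}
\item[(H1)] $\mu(\phi\le-t)=\mu(\phi\ge t)=\ell(t)t^{-p}$ and
$\mu(r>t)=\ell(t)t^{-p}+O(t^{-\gamma})$ as $t\to\infty$, with $\ell$ slowly varying
and $\gamma>2$.
\end{itemize}
Condition (H1$'$) follows from (H1), and also from the variant with unequal tails
mentioned in~\cite{Ter}. It holds with $p=2$ when $\phi\in L^2$. Set
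\[
\beta=1-\frac1p,\qquad d_\beta=\frac{\sin\pi\beta}{\pi},\qquad
m(t)=\int_0^t\mu(\tau>x)\,dx .
\]

\begin{thm}\label{thm-mix}
Assume (H0) and (H1$'$). Let $A\in\tilde\alpha$ and let $B\subset Y$ be measurable.
Let $A_1=A\times[a_1,a_2]$ and $B_1=B\times[b_1,b_2]$, where
$0\le a_1\le a_2\le\inf_A\tau$ and $0\le b_1\le b_2\le\inf_B\tau$. Then
$\mu(\tau>t)$ is regularly varying with index $-\beta$, and
\begin{equation}\label{eq-main}
\lim_{t\to\infty}t\mu(\tau>t)\,\mu^\tau(A_1\cap\Psi_t^{-1}B_1)
=d_\beta\,\mu^\tau(A_1)\mu^\tau(B_1).
\end{equation}
Equivalently,
$m(t)\mu^\tau(A_1\cap\Psi_t^{-1}B_1)\to p\,d_\beta\,\mu^\tau(A_1)\mu^\tau(B_1)$.
\end{thm}

\begin{rmk}
Under (H1) this is~\cite[Theorem 1.3]{Ter}, with one correction to the
normalisation. That theorem is printed with the factor $m(t)$ and the constant
$d_\beta$. It is deduced from~\cite[Theorem 6.1 and Corollary 6.2]{Ter}, where the
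factor is $t\mu(\tau>t)$, as in~\eqref{eq-main}. Since
$m(t)\sim p\,t\mu(\tau>t)$, the constant that goes with $m(t)$ is $p\,d_\beta$.
\end{rmk}

The other result of~\cite{Ter} is a smooth tail estimate for $\tau$. It plays no
part in our proof of Theorem~\ref{thm-mix}, but for completeness we prove it too.

\begin{thm}\label{thm-tail}
Assume (H0), (H1$'$), and that $r\in L^{1+\eta}$ for some $\eta\in(\beta,1]$. Then
\[
\mu(t\le\tau\le t+1)\sim\beta\,t^{-1}\mu(\tau>t)\quad\text{as }t\to\infty .
\]
\end{thm}

Under (H1) any $\eta\in(\beta,p-1)$ is admissible. So this
gives~\cite[Theorem 1.1]{Ter} and identifies the constant in it.

Two routes to results like Theorem~\ref{thm-mix} have been used before.

a) One can work with $\tau$, as in~\cite{Ter}. This leads to a renewal problem
with infinite mean and index $\beta\le\frac12$, a range in which regular variation
of the tail does not suffice. One therefore proves the smooth tail estimate first,
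and then carries the arguments of Doney~\cite{Don} and Gou\"ezel~\cite{Gou} over to
continuous time.

b) One can sum over $n$ a joint local limit theorem for $(r_n,\phi_n)$, with a
further estimate for the $n$ far from $t/r^*$. This is the approach of Dolgopyat
and N\'andori~\cite{DN}, of Aaronson and Terhesiu~\cite{AT} (for bounded roofs),
and of P\`ene and Terhesiu~\cite{PT}. The most recent work of this kind that we
know is by Melbourne, P\`ene and Terhesiu~\cite{MPT}. It covers vector valued
observables and invertible flows, which we do not consider. It uses joint local
large deviations, and for Gibbs Markov semiflows it assumes joint regular variation
and nondegeneracy, whereas (H1) concerns only the marginals.

We need no smooth tail, local limit theorem or large deviation bound. We fix the
frequency $\theta$ dual to $\phi$, and are left with a one-dimensional renewal
problem for $r$, which has \emph{finite} mean. For $\theta\ne0$ its Fourier
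transform in time has no singularity and is $C^1$. A single integration by parts
then gives both the limit and a bound that is integrable in $\theta$.

The individual tools are classical. The Fourier method for renewal theorems,
including integration by parts and band-limited test functions, is found
in~\cite{Sto,Bre}. It was extended to Markov walks with drift in higher dimensions
by Babillot~\cite{Bab} and by Guibourg and Herv\'e~\cite{GH}, using higher moments
and dyadic decompositions. The $\theta$-average of the doubly twisted resolvent is
taken from Thomine~\cite{Tho}, who found the tail of $\tau$ with it, and
from~\cite{Ter}. The spectral facts are as in Aaronson and Denker~\cite{AD}. Our
identification of the normalisation is a form of the asymptotic renewal
equation~\cite[Section 3.8]{Aar}.

Theorem~\ref{thm-mix} is proved in Sections~\ref{sec-strat}--\ref{sec-L}, and
Theorem~\ref{thm-tail} in Section~\ref{sec-tail}. The standard results that we
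quote are stated in the appendix.

\medskip\noindent{\bf Notation:}
$u\ll v$ and $u=O(v)$ both mean $|u|\le Cv$ for a constant $C$, and $u\sim v$
means $u/v\to1$. Operators carry the operator norm on $\B$, and $Pv=\int v\,d\mu$
is the projection onto constants.

\section{Strategy and proof of Theorem~\ref{thm-mix}}
\label{sec-strat}

Let $L$ be the transfer operator of $F$, so that
$\int Lv\cdot w\,d\mu=\int v\cdot w\circ F\,d\mu$ and $L(v\circ F)=v$. For
$v\in\B$ and continuous $f:\R\to\C$ with $f(x)\ll(1+|x|)^{-2}$, define
\[
U(t,f)v=\sum_{n\ge0}L^n\big(1_{\{\phi_n=0\}}f(t-r_n)v\big),\qquad
U_\theta(t,f)v=\sum_{n\ge0}L^n\big(e^{i\theta\phi_n}f(t-r_n)v\big).
\]
Since $r\ge1$, the numbers $r_n(F^{N-n}y)$, $0\le n\le N$, are at least $1$ apart.
Hence
\[
\sum_{n=0}^N L^n|f(t-r_n)|=L^N\sum_{n=0}^N|f(t-r_n\circ F^{N-n})|\le C_f
\]
for all $N$ and $t$. So both series converge absolutely a.e., and
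\begin{equation}\label{eq-triv}
|U_\theta(t,f)v|_\infty\le C_f|v|_\infty,\qquad
U(t,f)v=\frac1{2\pi}\int_{-\pi}^{\pi}U_\theta(t,f)v\,d\theta .
\end{equation}

The theorem is a consequence of the following renewal statement, which is proved in
Section~\ref{sec-U}.

\begin{prop}\label{prop-U}
There are $c>0$ and a regularly varying function $\rho$ of index $1/p$ such that,
for all $f\in C_c(\R)$ and $v\in\B$,
\[
\lim_{t\to\infty}\rho(t)\,U(t,f)v=c\int_\R f\,dx\int_Y v\,d\mu
\qquad\text{in }L^\infty(\mu).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-mix}]
Let $\tau_k=\sum_{j<k}\tau\circ\tilde F^j$. The pairs $(\tilde F^ky,\tau_k(y))$,
$k\ge0$, are exactly the pairs $(F^ny,r_n(y))$ with $\phi_n(y)=0$. Take
\[
f(x)=\Leb\{u\in[a_1,a_2]:u+x\in[b_1,b_2]\}.
\]
Then $f\in C_c(\R)$ and $\int f=(a_2-a_1)(b_2-b_1)$. By the definition of $\Psi_t$,
\[
\mu^\tau(A_1\cap\Psi_t^{-1}B_1)
=\sum_{k\ge0}\int_A 1_B\circ\tilde F^k\,f(t-\tau_k)\,d\mu
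=\int_B U(t,f)1_A\,d\mu .
\]
As $A$ is a cylinder, $1_A\in\B$, and Proposition~\ref{prop-U} gives
\begin{equation}\label{eq-mixrho}
\rho(t)\,\mu^\tau(A_1\cap\Psi_t^{-1}B_1)\to c\,\mu^\tau(A_1)\mu^\tau(B_1).
\end{equation}

It remains to express $\rho/c$ in terms of $\tau$. For $s>0$ put
$W_s=\sum_{n\ge0}L^n(1_{\{\phi_n=0\}}e^{-sr_n})$. Telescoping,
\begin{equation}\label{eq-tele}
\int_Y W_s\,(1-e^{-s\tau})\,d\mu
=\int_Y\sum_{k\ge0}(e^{-s\tau_k}-e^{-s\tau_{k+1}})\,d\mu=1 .
\end{equation}
Now let $f\ge0$ be continuous, supported in $[0,1]$, with $\int f=1$. Then
\[
W_s\int_0^1e^{-sx}f(x)\,dx=\int_0^\infty e^{-st}\,U(t,f)1\,dt .
\]
The function $U(t,f)1$ is bounded, and is asymptotic to $c/\rho(t)$ uniformly on
$Y$. Hence $W_s\sim c\,\Gamma(\beta)/(s\rho(1/s))$ uniformly on $Y$ as $s\to0$.
Substituting in~\eqref{eq-tele},
\[
\int_0^\infty e^{-st}\,dm(t)=\frac1s\int_Y(1-e^{-s\tau})\,d\mu
\sim\frac{\rho(1/s)}{c\,\Gamma(\beta)} .
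\]
Karamata's Tauberian theorem and the monotone density theorem now give
\begin{equation}\label{eq-norm}
t\mu(\tau>t)\sim\frac{m(t)}p\sim\frac{\rho(t)}{c\,\Gamma(\beta)\Gamma(1-\beta)}
=\frac{d_\beta}{c}\,\rho(t).
\end{equation}
Together with~\eqref{eq-mixrho}, this proves the theorem.
\end{proof}

\section{Asymptotics of $U_\theta$ and proof of Proposition~\ref{prop-U}}
\label{sec-U}

For real $b,\theta$ define
\[
\hat L(b,\theta)v=L(e^{i(br+\theta\phi)}v),\qquad
G(b,\theta)=(I-\hat L(b,\theta))^{-1}.
\]
We need only first order information on these operators. It is collected in the
next lemma, which is proved in Section~\ref{sec-L}.

\begin{lemma}\label{lem-G}
There are $\kappa\in\C$ with $\Re\kappa>0$ and an even continuous function
$\Lambda$, increasing strictly from $0$ to $\infty$ on $[0,\infty)$ and regularly
varying at $0$ with index $p$, for which the following holds. Define $\rho(t)>0$ by
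$t\Lambda(1/\rho(t))=1$. Put $\zeta(\theta)=\kappa|\theta|^p$ for $\theta\ge0$ and
$\zeta(\theta)=\bar\kappa|\theta|^p$ for $\theta<0$.
\begin{itemize}
\item[i)] $\hat L(b,\theta)$ is a $C^1$ family of operators on $\B$ with spectral
radius at most $1$, and $P\,\partial_b\hat L(0,0)P=ir^*P$.
\item[ii)] $G(b,\theta)$ exists for all
$(b,\theta)\in\R\times[-\pi,\pi]\setminus\{(0,0)\}$. For $b$ in a bounded set,
$\|G(b,\theta)\|\ll(|b|+\Lambda(\theta))^{-1}$.
\item[iii)] For $(x,\theta)\ne(0,0)$,
$\displaystyle\lim_{t\to\infty}t^{-1}G(x/t,\theta/\rho(t))
=(\zeta(\theta)-ir^*x)^{-1}P$.
\end{itemize}
\end{lemma}

The function $\rho$ is regularly varying with index $1/p$, and
$t\Lambda(\theta/\rho(t))\to|\theta|^p$. For any $p'\in(1,p)$, Potter's bounds give
\begin{equation}\label{eq-potter}
t\Lambda(\theta/\rho(t))\gg|\theta|^{p'}\qquad\text{for }1\le|\theta|\le\pi\rho(t).
\end{equation}

Let $\cF$ be the set of functions $f(x)=\int_\R e^{-ibx}g(b)\,db$ with
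$g\in C_c^\infty(\R)$. For these, $\int f=2\pi g(0)$. The next lemma is the heart of
the proof.

\begin{lemma}\label{lem-key}
Let $f\in\cF$ and $v\in\B$. Then
$|U_\theta(t,f)v|_\infty\ll(t\Lambda(\theta))^{-1}$ for $t>0$ and
$0<|\theta|\le\pi$. Moreover, for each $\theta\ne0$,
\[
\lim_{t\to\infty}U_{\theta/\rho(t)}(t,f)v
=\frac{e^{-\zeta(\theta)/r^*}}{r^*}\int_\R f\,dx\int_Y v\,d\mu
\qquad\text{in }L^\infty(\mu).
\]
\end{lemma}

\begin{proof}
Let $0<|\theta|\le\pi$. For $0\le z<1$,
\[
\sum_{n\ge0}z^nL^n\big(e^{i\theta\phi_n}f(t-r_n)v\big)
=\int_\R e^{-ibt}g(b)\,(I-z\hat L(b,\theta))^{-1}v\,db .
\]
By Lemma~\ref{lem-G} i) and ii), the inverse is continuous in
$(z,b)\in[0,1]\times\R$. So we may let $z\to1$. Integrating by parts and then
putting $b=x/t$, we get
\begin{equation}\label{eq-parts}
U_\theta(t,f)v=\int_\R e^{-ibt}g(b)G(b,\theta)v\,db
=\frac1i\int_\R e^{-ix}\,t^{-2}H(x/t,\theta)v\,dx ,
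\end{equation}
where $H=\partial_b(gG)=g'G+g\,G(\partial_b\hat L)G$. As $g$ has compact support,
Lemma~\ref{lem-G} ii) yields
\begin{equation}\label{eq-dom}
t^{-2}\|H(x/t,\theta)\|\ll(|x|+t\Lambda(\theta))^{-2}.
\end{equation}
Integration in $x$ proves the first claim.

Now fix $\theta\ne0$ and write $\zeta=\zeta(\theta)$. By Lemma~\ref{lem-G} i) and
iii),
\[
t^{-2}H(x/t,\theta/\rho(t))\to ir^*g(0)\,(\zeta-ir^*x)^{-2}P .
\]
Since $t\Lambda(\theta/\rho(t))\to|\theta|^p>0$, the bound~\eqref{eq-dom} allows
dominated convergence in~\eqref{eq-parts}. Therefore
\[
U_{\theta/\rho(t)}(t,f)v\to
r^*g(0)\int_\R\frac{e^{-ix}\,dx}{(\zeta-ir^*x)^2}\,Pv
=\frac{2\pi g(0)}{r^*}\,e^{-\zeta/r^*}Pv .
\]
The last equality is Fourier inversion, at $y=1$, in the formula
$(\zeta-ir^*x)^{-2}=(r^*)^{-2}\int_0^\infty ye^{-\zeta y/r^*}e^{ixy}\,dy$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-U}]
Suppose first that $f\in\cF$. By~\eqref{eq-triv},
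\[
\rho(t)U(t,f)v=\frac1{2\pi}\int_{|\theta|\le\pi\rho(t)}
U_{\theta/\rho(t)}(t,f)v\,d\theta .
\]
By~\eqref{eq-triv}, Lemma~\ref{lem-key} and~\eqref{eq-potter}, the integrand is
$O(\min\{1,|\theta|^{-p'}\})$ in $L^\infty(\mu)$. Dominated convergence gives the
required limit, with
\[
c=\frac1{2\pi r^*}\int_\R e^{-\zeta(\theta)/r^*}d\theta
=\frac{\Gamma(1+1/p)}{\pi r^*}\,\Re\big((r^*/\kappa)^{1/p}\big)>0 .
\]

Next let $f\in C_c(\R)$. The space $\cF$ is closed under products and is uniformly
dense in $C_0(\R)$. It contains an everywhere positive function $f_*$, for instance
$|f_0|^2*e^{-x^2}$ with $0\ne f_0\in\cF$. Given $\eps>0$, approximate $f/f_*$
within $\eps$ by an element of $\cF$ and multiply by $f_*$. This gives
$f_\eps\in\cF$ with
\begin{equation}\label{eq-sandwich}
|f-f_\eps|\le\eps f_* .
\end{equation}
Then $|\int f-\int f_\eps|\le\eps\int f_*$ and, by positivity of $L$,
\[
|U(t,f)v-U(t,f_\eps)v|\le\eps|v|_\infty\,U(t,f_*)1\ll\eps/\rho(t).
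\]
Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Asymptotics of $\hat L(b,\theta)$ and proof of Lemma~\ref{lem-G}}
\label{sec-L}

This section is a routine application of the spectral method. Throughout, $b$
ranges over a bounded set.

\medskip\noindent{\bf Proof of i).}
Let $a$ be an $n$-cylinder. Bounded distortion (Appendix~\ref{app-GM}) gives
\begin{equation}\label{eq-cyl}
\|L^n(1_av)\|\ll\mu(a)\big(\sup\nolimits_a|v|+\vartheta^n\Lip_av\big).
\end{equation}
By (H0)(i), $\phi_n$ is constant on $a$ and $\vartheta^n\Lip_ar_n\ll1$.
So~\eqref{eq-cyl} also holds with $\hat L(b,\theta)$ in place of $L$. Using
$\mu(a)\sup_a|v|\le\int_a|v|\,d\mu+\mu(a)\vartheta^n\|v\|$ and summing over $a$, we
obtain
\begin{equation}\label{eq-LY}
\|\hat L(b,\theta)^nv\|\ll|v|_1+\vartheta^n\|v\| .
\end{equation}
In particular $\hat L(b,\theta)$ is power bounded.

In the series $\hat L(b,\theta)=\sum_{a\in\alpha}L(1_ae^{i(br+\theta\phi)}\,\cdot\,)$
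each term is smooth in $(b,\theta)$. By~\eqref{eq-cyl}, its first derivatives have
norm $O(\mu(a)\sup_a(r+|\phi|))=O(\int_a(r+|\phi|)\,d\mu)$, which is summable. Hence
$\hat L$ is $C^1$, with $\partial_b\hat L\,v=\hat L(irv)$ and
$\partial_\theta\hat L\,v=\hat L(i\phi v)$. This proves i).

\medskip\noindent{\bf Invertibility.}
By~\eqref{eq-LY} and Hennion's theorem, if $1$ is in the spectrum of
$\hat L(b,\theta)$ then it is an isolated eigenvalue of finite multiplicity. If
$\hat L(b,\theta)v=v$, then
\[
\int|e^{i(br+\theta\phi)}v-v\circ F|^2\,d\mu
=2\int|v|^2\,d\mu-2\Re\int\hat L(b,\theta)v\cdot\bar v\,d\mu=0 ,
\]
so $\bar v$ solves the equation in (H0)(ii). For $(b,\theta)\ne(0,0)$ this forces
$v=0$. Thus $G$ exists, and is $C^1$, away from the origin. At the origin it forces
$v$ to be constant, by ergodicity. As $L$ is power bounded, $1$ is then a simple
eigenvalue of $L$, with spectral projection $P$.

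\medskip\noindent{\bf The leading eigenvalue.}
By perturbation theory~\cite{Kat}, near the origin $\hat L(b,\theta)$ has a simple
eigenvalue $\lambda(b,\theta)$ with spectral projection $\Pi(b,\theta)$. Both are
$C^1$, with $\lambda(0,0)=1$ and $\Pi(0,0)=P$, and
\begin{equation}\label{eq-dec}
G(b,\theta)=(1-\lambda(b,\theta))^{-1}\Pi(b,\theta)+O(1).
\end{equation}
The eigenfunction $w=\Pi1/\int\Pi1\,d\mu$ is $C^1$, $w(0,0)=1$, and
$\lambda=\int e^{i(br+\theta\phi)}w\,d\mu$. Thus $\partial_b\lambda(0,0)=ir^*$ and
$\partial_\theta\lambda(0,0)=0$. Put $\chi=-i\partial_\theta w(0,0)\in\B$.
Differentiating $\hat Lw=\lambda w$ gives $L(\phi+\chi)=\chi$. Also
$\int\chi\,d\mu=0$, so $\chi$ is real by simplicity of the eigenvalue $1$. As
$\theta\to0$, we have $(w(0,\theta)-1)/\theta\to i\chi$ in $L^\infty$ and
$(1-e^{i\theta\phi})/\theta\to-i\phi$ in $L^1$. Therefore
\begin{equation}\label{eq-lam0}
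1-\lambda(0,\theta)=\int(1-e^{i\theta\phi})\,d\mu
+\theta^2\int\phi\chi\,d\mu+o(\theta^2).
\end{equation}

We claim that $1-\lambda(0,\theta)\sim\kappa\Lambda(\theta)$ as $\theta\downarrow0$,
with $\kappa,\Lambda$ as in the lemma and $\Lambda(\theta)\gg\theta^2$ near $0$.

If $\phi\notin L^2$, the first term in~\eqref{eq-lam0} has this form by (H1$'$) and
Appendix~\ref{app-stable}. It dominates the other terms, because
$\theta^{-2}\int(1-\cos\theta\phi)\,d\mu\to\infty$ by Fatou's lemma.

If $\phi\in L^2$, then $p=2$ and~\eqref{eq-lam0} equals
$\frac12\sigma^2\theta^2+o(\theta^2)$, where
\[
\sigma^2=\int(\phi^2+2\phi\chi)\,d\mu=\int(\phi+\chi-\chi\circ F)^2\,d\mu .
\]
The second equality uses $L(\phi+\chi)=\chi$. If $\sigma=0$, then
$v=e^{-i\theta\chi}$ violates (H0)(ii) with $b=0$. So the claim holds with
$\kappa=\sigma^2/2$ and $\Lambda(\theta)=\theta^2$.

\medskip\noindent{\bf Proof of ii) and iii).}
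For $\theta\uparrow0$, \eqref{eq-lam0} gives the same asymptotics with $\bar\kappa$
in place of $\kappa$. Write $\kappa_\theta=\kappa$ for $\theta\ge0$ and
$\kappa_\theta=\bar\kappa$ for $\theta<0$. Since $\partial_b\lambda$ is continuous,
\[
1-\lambda(b,\theta)=\kappa_\theta\Lambda(\theta)-ir^*b+o(|b|+\Lambda(\theta))
\qquad\text{as }(b,\theta)\to(0,0).
\]
With~\eqref{eq-dec}, this proves iii). The numbers $\kappa_\theta$ and $ir^*$ are
linearly independent over $\R$, so $|1-\lambda(b,\theta)|\gg|b|+\Lambda(\theta)$
near the origin. This gives the bound in ii) there. Elsewhere it follows from
continuity of $G$ and compactness. \qed

\medskip
The proof of Theorem~\ref{thm-mix} is now complete.

\section{Proof of Theorem~\ref{thm-tail}}
\label{sec-tail}

As in~\cite{Ter}, we study the derivative of $\Phi(b)=\int e^{ib\tau}d\mu$. To
invert it we use the half-period shift familiar from Garsia and Lamperti~\cite{GL}
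and Erickson~\cite{Eri}. Throughout, $b\ne0$ ranges over a bounded set and
$\rho_b=\rho(1/|b|)$. Since $\Lambda(\theta)\gg\theta^2$, we have
$\rho_b^2\gg1/|b|$.

We say that a family $X(b)$ has \emph{order} $\omega(b)$ if
\[
\|X(b)\|\ll\omega(b),\qquad
\|X(b+h)-X(b)\|\ll\omega(b)\,|h/b|^\eta\quad\text{for }|h|\le|b|/2 .
\]
For all $\omega$ used below, $\omega(b+h)$ and $\omega(b)$ are comparable in this
range. Hence orders multiply under products, and the bound
$\|X\|+|b|\,\|X'\|\ll\omega$ implies that $X$ has order $\omega$.

\begin{lemma}\label{lem-Phi}
$\Phi$ is $C^1$ on $\R\setminus\{0\}$ and $\Phi'$ has order $\rho_b$. For each
$x\ne0$, the limit $J(x)=\lim_{t\to\infty}\Phi'(x/t)/\rho(t)$ exists.
\end{lemma}

\begin{proof}
For $0\le z\le1$ put
\[
R_z(b)=\sum_{n\ge1}z^n\hat L(b,0)^n(1_{\{\N=n\}}\,\cdot\,),\qquad
T_z(b)=\frac1{2\pi}\int_{-\pi}^\pi(I-z\hat L(b,\theta))^{-1}d\theta .
\]
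By~\eqref{eq-cyl}, summed over $\tilde\alpha$, the first series converges
absolutely and $\|R_z\|\ll1$. For $z<1$ we have
$T_z=\sum_{n\ge0}z^n\hat L(b,0)^n(1_{\{\phi_n=0\}}\,\cdot\,)$. Splitting at the first
or at the last return gives $T_z=I+T_zR_z=I+R_zT_z$. Letting $z\to1$, we find that
$K=I-R_1$ is the inverse of $T=T_1$ (compare~\cite{Tho}). So $K$ is $C^1$. Since
$PKP=(1-\Phi)P$,
\begin{equation}\label{eq-der}
K'=-KT'K,\qquad \Phi'P=PK\,T'\,KP,\qquad
T'=\frac1{2\pi}\int_{-\pi}^\pi G(\partial_b\hat L)G\,d\theta .
\end{equation}

\emph{The order of $T'$.} By~\eqref{eq-potter} and a change of variables,
\begin{equation}\label{eq-int}
\int_{-\pi}^\pi\frac{|\theta|^j\,d\theta}{(|b|+\Lambda(\theta))^2}
\ll b^{-2}\rho_b^{-j-1},\qquad j=0,1 .
\end{equation}
By Lemma~\ref{lem-G}, $G$ has order $(|b|+\Lambda(\theta))^{-1}$, uniformly in
$\theta$. Also $\partial_b\hat L$ has order $1$, because~\eqref{eq-cyl} gives
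\[
\|\partial_b\hat L(b+h,\theta)-\partial_b\hat L(b,\theta)\|
\ll|h|^\eta\sum_{a\in\alpha}\mu(a)\sup\nolimits_ar^{1+\eta}\ll|h|^\eta .
\]
Thus $T'$ has order $b^{-2}\rho_b^{-1}$.

\emph{The order of $KP$ and $PK$.} We have $PKv=\int(1-e^{ib\tau})v\,d\mu$ and,
as $\tilde F$ preserves $\mu$,
$K1=\sum_{a\in\tilde\alpha}L^{\N(a)}(1_a(1-e^{ib\tau}))$. So by~\eqref{eq-cyl}
and~\eqref{eq-norm},
\[
\|KP\|+\|PK\|\ll|b|+\int|1-e^{ib\tau}|\,d\mu\ll|b|\,m(1/|b|)\ll|b|\rho_b .
\]
By~\eqref{eq-dec}, both $(I-P)G$ and $G(I-P)$ are
$O\big((|b|+|\theta|)/(|b|+\Lambda(\theta))\big)$. Writing $I=P+(I-P)$, we deduce
\[
\|KG\|+\|GK\|\ll\frac{|b|\rho_b+|\theta|}{|b|+\Lambda(\theta)} .
\]
Then~\eqref{eq-int} gives
$\|KT'\|+\|T'K\|\ll|b|^{-1}+b^{-2}\rho_b^{-2}\ll|b|^{-1}$. By~\eqref{eq-der},
$\|K'P\|+\|PK'\|\ll\rho_b$. Hence $KP$ and $PK$ have order $|b|\rho_b$, and the
formula for $\Phi'$ in~\eqref{eq-der} shows that $\Phi'$ has order $\rho_b$.

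\emph{The limit.} Fix $x\ne0$, take $b=x/t$ and put $\eps=\rho(t)/t$. Rescale
$\theta$ by $\rho(t)$ in the integrals for $T$ and $T'$. By
Lemma~\ref{lem-G}, \eqref{eq-potter} and dominated convergence,
$\eps T\to c_0P$ and $\eps t^{-1}T'\to c_1P$ for some scalars $c_0,c_1$ depending on
$x$. The operators $\eps^{-1}PK$ and $\eps^{-1}KP$ stay bounded. From $P=PKTP$ we
get $c_0\,\eps^{-1}(1-\Phi)\to1$, and in particular $c_0\ne0$. Finally,
\[
\rho(t)^{-1}\Phi'P=(\eps^{-1}PK)(\eps t^{-1}T')(\eps^{-1}KP)\to c_1c_0^{-2}P .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
Let $f\in\cF$. Integration by parts gives
$\tau f(t-\tau)=i\int\partial_b(e^{-ibt}g(b))\,e^{ib\tau}db$. The function $\Phi$ is
continuous and $\Phi'\ll\rho_b$ is locally integrable. So we can integrate over $Y$
and integrate by parts again. With $J_t(x)=g(x/t)\Phi'(x/t)/\rho(t)$, this yields
\[
\frac t{\rho(t)}\int_Y\tau f(t-\tau)\,d\mu=\frac1i\int_\R e^{-ix}J_t(x)\,dx
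=\frac1{2i}\int_\R e^{-ix}\big(J_t(x)-J_t(x+\pi)\big)\,dx .
\]
The function $g\Phi'$ has bounded support and order $\rho_b$. By Potter's bounds,
for any $\delta>0$ and uniformly in $t\ge1$,
\begin{align*}
J_t(x)&\ll|x|^{-1/p-\delta}&&\text{for }0<|x|\le3\pi,\\
J_t(x)-J_t(x+\pi)&\ll|x|^{-1/p-\eta+\delta}&&\text{for }|x|\ge2\pi .
\end{align*}
Since $1/p<1<1/p+\eta$, these bounds are integrable for small $\delta$. As
$J_t\to g(0)J$ pointwise off $0$, dominated convergence gives
\[
\frac t{\rho(t)}\int_Y\tau f(t-\tau)\,d\mu\to c'\int_\R f\,dx ,
\]
with $c'$ independent of $f$. The left side is a positive functional of $f$. So the
limit extends to $f\in C_c(\R)$ by~\eqref{eq-sandwich}, and then to indicators of
bounded intervals. Hence
\[
\mu(t\le\tau\le t+1)=(c'+o(1))\,t^{-2}\rho(t),
\]
and the same holds for $\mu(t<\tau\le t+1)$. Summing the latter over
$t,t+1,\dots$ gives $\mu(\tau>t)=(c'/\beta+o(1))\,t^{-1}\rho(t)$.
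By~\eqref{eq-norm}, $c'>0$, and the theorem follows.
\end{proof}

\appendix

\section{Standard results used above}

\subsection{Gibbs Markov maps}
\label{app-GM}

See~\cite[Chapter 4]{Aar} and~\cite[Sections 1--2]{AD}. The partition $\alpha$ is at
most countable. The metric is $d_\vartheta(y,y')=\vartheta^n$, where $n\ge0$ is
least such that $F^ny$ and $F^ny'$ lie in different elements of $\alpha$. The map
$F$ sends each $a\in\alpha$ bijectively and nonsingularly onto a union of elements
of $\alpha$, and $\inf_a\mu(Fa)>0$. The function $\log(d\mu/d\mu\circ F)$ is
Lipschitz on each $a\in\alpha$, uniformly in $a$.

If $a$ is an $n$-cylinder with inverse branch $y_a:F^na\to a$, then
$L^n(1_av)=j_a\cdot v\circ y_a$, where $j_a$ vanishes off $F^na$ and
$\|j_a\|\le C\mu(a)$ with $C$ independent of $n$ and $a$. Since $y_a$ contracts by
$\vartheta^n$ on each element of $\alpha$, this gives~\eqref{eq-cyl}.

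The unit ball of $\B$ is relatively compact in $L^1(\mu)$. Hennion's
theorem~\cite{Hen} therefore applies to any operator on $\B$
satisfying~\eqref{eq-LY}. It states that the spectrum outside the closed disc of
radius $\vartheta$ consists of isolated eigenvalues of finite multiplicity.

\subsection{Domains of attraction}
\label{app-stable}

If $\phi$ has mean zero and satisfies (H1$'$), then
$\int(1-e^{i\theta\phi})\,d\mu\sim\kappa\,\theta^p\ell_0(1/\theta)$ as
$\theta\downarrow0$, where $\Re\kappa>0$ and $\ell_0$ is slowly
varying~\cite[Theorem 2.6.5]{IL}.

\subsection{Regular variation}

See~\cite[Chapter 1]{BGT}. Let $u$ be regularly varying at infinity with index
$\gamma$, and locally bounded away from $0$ and $\infty$ on $[x_0,\infty)$, $x_0>0$.
\begin{itemize}
\item (Potter) For $\delta>0$ and $x,y\ge x_0$,
$u(y)/u(x)\ll\max\{(y/x)^{\gamma+\delta},(y/x)^{\gamma-\delta}\}$.
\item If $\gamma>0$, then $u$ is asymptotic to a continuous strictly increasing
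function, whose inverse is regularly varying with index $1/\gamma$.
\item (Karamata) If $\gamma>-1$, then
$\int_{x_0}^\infty e^{-st}u(t)\,dt\sim\Gamma(1+\gamma)s^{-1}u(1/s)$ as $s\to0$. If
$\gamma<-1$, then $\sum_{j\ge0}u(t+j)\sim tu(t)/|1+\gamma|$.
\item (Tauberian and monotone density theorems) Let $\gamma>0$ and let $V$ be
nondecreasing with $\int_0^\infty e^{-st}dV(t)\sim u(1/s)$ as $s\to0$. Then
$V(t)\sim u(t)/\Gamma(1+\gamma)$. If moreover $V$ has a monotone density $V'$, then
$tV'(t)\sim\gamma V(t)$.
\end{itemize}

\end{document}
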